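# Gaussian fluctuations and the feasibility window of minimum-power multicell beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanguinetti, Couillet and Debbah showed that the optimal Lagrange multipliers in minimum-power coordinated beamforming approach deterministic values. Their theorem was later extended to correlated channels. We prove the second-order theory for correlated Rayleigh channels, uniformly up to the boundary of feasibility. We find the exact order of the approximation error and the exact range in which the approximation is valid. We prove central limit theorems for the multipliers and for the minimum power, with explicit bias and variance. We also show that feasibility is lost in a window of relative width $1/N$, with a Gaussian profile.

## 1. The problem and previous results

There are $L$ base stations with $N$ antennas each, and $n$ single-antenna users. User $k$ is served by station $b(k)$. The channels $h_{bk}\sim\mathcal{CN}(0,\Theta_{bk})$ are independent. With unit noise power and SINR targets $\gamma_k$, the minimum transmit power is
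$$
P^\star=\min\Big\{\sum_k\|w_k\|^2:\ \gamma_k^{-1}|h_{b(k)k}^*w_k|^2-\sum_{i\ne k}|h_{b(i)k}^*w_i|^2\ge1\ \text{ for all }k\Big\}.\tag1
$$
The optimal precoder is determined by the multipliers $\lambda^\star$, the positive solution of
$$
\frac{\lambda_k}{N}\,h_{b(k)k}^*\Big(I+\frac1N\sum_{i\ne k}\lambda_ih_{b(k)i}h_{b(k)i}^*\Big)^{-1}h_{b(k)k}=\gamma_k\tag2
$$
(see [10]). If (1) is infeasible, we set $P^\star=\lambda_k^\star=\infty$.

Write $\langle B\rangle=N^{-1}\operatorname{tr}B$. We use the deterministic equations in a homogeneous form, with unknowns $\ell_k>0$, $\bar z\ge0$ and positive definite $T_b$:
$$
T_b=\Big(\bar zI+\frac1N\sum_i\frac{\ell_i\Theta_{bi}}{1+e_{bi}}\Big)^{-1},\quad e_{bi}=\ell_i\langle\Theta_{bi}T_b\rangle,\quad e_{b(k)k}=\gamma_k,\quad\sum_k\ell_k=N.\tag3
$$
For $\bar z>0$, the usual deterministic equivalents are $\bar\lambda_k=\ell_k/\bar z$ and $\bar P=1/\bar z$. The case $\bar z=0$ describes the boundary of feasibility.

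**Previous results.** Theorem 1 of Sanguinetti, Couillet and Debbah [1] states that
$$
\max_k|\lambda_k^\star-\bar\lambda_k|\to0\tag4
$$
almost surely, when the $\Theta_{bk}$ are scalar matrices. The strongest extension I know is Theorem 1 of Asgharimoghaddam, Tölli, Sanguinetti and Debbah [2]. It states (4) for arbitrary covariance matrices of bounded norm, assuming feasibility. Neither theorem gives a rate or a limit law. Other first-order results are in [3, 4, 5]; in particular, [3] finds the limiting feasibility condition for two symmetric cells.

Central limit theorems are known for the SINR [6] and the mutual information [7] at *deterministic* powers. For the related fixed-point equations of robust covariance estimation, [8, 9] give concentration bounds for the weights. To my knowledge, no limit law was known for (1) or (2).

**What is new.** Under the assumptions of Section 2 we prove the following.

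- The maximal relative error of the multipliers has exact order $\sqrt{(\log N)/N}+\bar P/N$ whenever $\bar P=o(N)$. Outside this range it does not vanish.
- The multipliers and the minimum power satisfy central limit theorems.
- One Gaussian formula gives the distribution of $P^\star$, including the probability of infeasibility, with error $O(N^{-1/2+\epsilon})$.

As in [1], the fading is Gaussian; we do not treat the general i.i.d. entries allowed in the model of [2]. The channel estimates in [1] have the same law as the channels, so our multiplier results also apply to them. Our statements about power concern perfect channel knowledge. The joint-transmission and single-cell multipliers of [1] are instances of (2) with one station.

## 2. Results

Fix $L$ and $\kappa>1$. Assume that $n/N$ and all $\gamma_k$ lie in $[\kappa^{-1},\kappa]$, and that $\|\Theta_{bk}\|\le\kappa$. Fix a solution of (3), and assume **one** of the following:

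- **(A)** $\Theta_{bk}\ge\kappa^{-1}I$ for all $b,k$. Any $\bar z\ge0$ is allowed.
- **(B)** $\bar z>0$ and $\max_k\bar\lambda_k\le\kappa$. The $\Theta_{bk}$ may be singular.

All data may depend on $N$, which is taken large. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $\kappa$ and $L$.

We write $X\prec\delta$, or $X=O_\prec(\delta)$, if for all $\epsilon>0$ and $j\ge1$ we have $\|X\|_{L^j}\le N^\epsilon\delta$ for $N\ge N_0(\epsilon,j,\kappa,L)$. Such bounds are uniform in indices and parameters. They are preserved by products, expectations, and maxima over polynomially many indices. An event is *overwhelming* if its complement has probability $O(N^{-j})$ for every $j$.

### The constants

Put
$$
t_{bi}=\frac{e_{bi}}{1+e_{bi}},\qquad D_{bi}=1-t_{bi},\qquad R_{bi}=\ell_iD_{bi}\Theta_{bi},\qquad \Delta_k=\frac{\gamma_k}{(1+\gamma_k)^2}.
$$
Let $D_b=\operatorname{diag}(D_{bi})_i$, and define
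$$
(M_b)_{ij}=\tfrac1N\langle R_{bi}T_bR_{bj}T_b\rangle,\qquad\beta_{bi}=\langle R_{bi}T_b^2\rangle,
$$
$$
H_b=D_b-D_b(I-M_b)^{-1}D_b,\qquad\rho_b=D_b(I-M_b)^{-1}\beta_b.
$$
Set $J_{ki}=(H_{b(k)})_{ki}$ and $\rho_k=(\rho_{b(k)})_k$. Let $u$ be the unique solution of
$$
J^Tu=\bar z\ell,\qquad u^T\rho=N.\tag5
$$
Put $v_{bi}=u_i\mathbf 1_{b(i)=b}$ and $y_b=(I-M_b)^{-1}D_bv_b$. For small real $s,s'$ define
$$
R_{bi}(s)=e^{sy_{bi}}R_{bi},\quad T_b(s)=\Big(\bar zI+\frac1N\sum_iR_{bi}(s)\Big)^{-1},\quad t_{bi}(s)=\langle R_{bi}(s)T_b(s)\rangle,
$$
$$
M_b(s,s')_{ij}=\tfrac1N\langle R_{bi}(s)T_b(s)R_{bj}(s')T_b(s')\rangle,\qquad K_b(s)=(I-M_b(s,s))^{-1}M_b(s,s).
$$
Let $D_{bi}(s)=1-t_{bi}(s)$ and $V_k(s)=D_{b(k)k}(s)^2K_{b(k)}(s)_{kk}$. A dot denotes the derivative at $s=0$. The constants in the theorem are
$$
\omega_k=\frac{V_k(0)}{\Delta_k^2},\qquad\chi=\frac1N\sum_ku_k\Delta_k,\qquad\mu=-\sum_k\Big(\omega_k\sum_bt_{bk}\dot t_{bk}+\frac{\dot V_k}{2\Delta_k}\Big),
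$$
$$
\sigma^2=-\sum_b\partial_s\partial_{s'}\log\det\big(I-M_b(s,s')\big)\Big|_{s=s'=0}.
$$
Lemma 1 shows that they are well defined, with $\omega_k\asymp1/N$, $\chi\asymp1$, $|\mu|\le C$ and $0\le\sigma^2\le C$. It also shows that $\sigma\ge c$ under the following condition:

- **(ND)** Either (B) holds, or (A) holds and two cells each contain at least $N/\kappa$ users.

### Main theorem

To cross the feasibility boundary, we use the targets $\gamma_ke^{\theta/N}$ in (1) and (2), where $|\theta|\le\kappa$. System (3) keeps the targets $\gamma_k$. Let $\Phi$ be the standard normal distribution function.

**Theorem.** There are random $z\in\mathbb R$ and $x\in\mathbb R^n$, with $\sum_k\ell_ke^{x_k}=N$, such that the following hold.

1. On an overwhelming event, (1) is feasible if and only if $z>0$. In that case
$$P^\star=1/z,\qquad\lambda_k^\star=\ell_ke^{x_k}/z.$$
2. We have
$$N(z-\bar z)=\mu-\chi\theta+Y+O_\prec(N^{-1/2}),$$
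where $\mathbb EY=0$, $Y\prec1$ and $\mathbb EY^2=\sigma^2+O_\prec(N^{-1/2})$. If $\sigma>0$, then
$$\sup_a|\mathbb P(Y\le\sigma a)-\Phi(a)|\prec N^{-1/2}\sigma^{-2}.$$
3. With probability at least $1-N^{-2}$,
$$c\sqrt{(\log N)/N}\le\|x\|_\infty\le C\sqrt{(\log N)/N}.$$
For any fixed number of distinct users, the variables $x_k/\sqrt{\omega_k}$ converge jointly to independent standard normal variables.

**Corollary.** Assume (ND).

**(a)** For every $\epsilon>0$, uniformly in $p>0$,
$$
\mathbb P(P^\star\le p)=\Phi\Big(\frac{N(\bar z-1/p)+\mu-\chi\theta}{\sigma}\Big)+O(N^{-1/2+\epsilon}).\tag6
$$
Replacing $1/p$ by $0$ gives the probability of feasibility.

In (b)–(d), let $\theta=0$ and $\bar z>0$, and put $\mathcal E=\max_k|\lambda_k^\star/\bar\lambda_k-1|$.

**(b)** $\mathcal E\to0$ in probability if and only if $\bar P=o(N)$. In that case the ratio of $\mathcal E$ to $\sqrt{(\log N)/N}+\bar P/N$ is tight, and so is its reciprocal.

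**(c)** Statement (4) holds in probability if and only if $\bar P=o(\sqrt{N/\log N})$. If $\bar P\le N^{1/2-\epsilon}$, then almost surely, for all large $N$,
$$\max_k|\lambda_k^\star-\bar\lambda_k|\asymp\bar P\sqrt{(\log N)/N}.$$

**(d)** If $\bar P=o(N)$, then
$$\sigma^{-1}\big(N(P^\star-\bar P)/\bar P^2+\mu\big)\Rightarrow\mathcal N(0,1).$$
If $\bar P=o(\sqrt N)$, then any fixed number of the variables $(\lambda_k^\star/\bar\lambda_k-1)/\sqrt{\omega_k}$ are asymptotically independent standard normal.

In particular, (4) requires a restriction on $\bar P$, which is not displayed in [1, 2]. The next proposition shows that all these regimes occur, and that every target profile has a critical multiple at which (6) applies with $\bar z=0$.

**Proposition.** Assume $\kappa^{-1}I\le\Theta_{bk}\le\kappa I$ and $1+\kappa^{-1}\le n/N\le\kappa$. For every $\gamma^0\in[\kappa^{-1},\kappa]^n$ and $\bar z\in[0,1]$ there is $\alpha\asymp1$ such that (3) is solvable with this $\bar z$ and $\gamma=\alpha\gamma^0$.

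**The model of [1].** For scalar covariance matrices, $M_b(s,s')=t_b(s)t_b(s')^T/N$. With $\Gamma_b=1-N^{-1}\sum_it_{bi}^2$, this gives
$$
\omega_k=\frac1{N\Gamma_{b(k)}},\qquad\sigma^2=\sum_b\Big[\frac{\sum_i\dot t_{bi}^2}{N\Gamma_b}+\Big(\frac{\sum_it_{bi}\dot t_{bi}}{N\Gamma_b}\Big)^2\Big].
$$
For example, take $L\ge2$ equal cells, all $\Theta_{bk}=I$, a fixed ratio $t=N/n<1$, and the common target $\gamma=t/(1-t)$. Then $\bar z=0$, the vector $u$ is constant, and $\dot t_{bi}=ut(1-t)(\mathbf 1_{b(i)=b}-1/L)$. Hence $\mu/\chi=(\gamma-1)(1-1/L)$ and $\sigma^2/\chi^2=\gamma(1-1/L)$. The target $\gamma e^{\theta/N}$ is therefore feasible with probability
$$
\Phi\left(\frac{(\gamma-1)(1-1/L)-\theta}{\sqrt{\gamma(1-1/L)}}\right)+O(N^{-1/2+\epsilon}).
$$

**Method.** We fix the sum of the multipliers and treat the noise level $z$ as an unknown that may be negative. The resulting equations stay stable at the feasibility boundary. We expand them to second order and test against $u$, which cancels the leading dependence on $x$.

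Several ingredients are borrowed: duality and monotonicity [10, 11], the perturbation approach to implicit weights [8, 9], Gaussian resolvent calculus [12], Stein's method with Gaussian interpolation [13], and the idea of fluctuation averaging [14]. Variances of log-determinant form appear in [7].

## 3. Deterministic facts

We omit the station index when it is fixed.

**Lemma 1.** We have $\ell_k\asymp1$, $\bar z\le C$, $cI\le T_b\le CI$ and $t_{bi}\le1-c$. Moreover,
$$
\bar z\ge c,\qquad\text{or}\qquad\text{(A) holds and }n\ge(1+c)N.\tag7
$$
System (5) has a unique solution, and $u_k\asymp1$, $\rho_k\asymp1$. There is $s_0\asymp1$ such that $t_{bi}(s)\le1-c$ and $\|M_b(s,s')\|_{\infty\to\infty}\le1-c$ for $|s|,|s'|\le s_0$. The bounds on $\omega_k,\chi,\mu,\sigma$ stated in Section 2 hold, and
$$
\dot t_b=D_b(v_b-y_b)=H_bv_b,\qquad\sum_b\dot t_{bi}=\bar z\ell_i.\tag8
$$

*Proof.* Under (B), $\gamma_k\le\kappa\ell_k/\bar z\le\kappa^2$. Hence $\ell_k\asymp\bar z\asymp1$, and the first assertions follow.

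Under (A), write $\tau_b=\langle T_b\rangle$ and $e_{bi}=\ell_i\nu_{bi}\tau_b$, where $\nu_{bi}\in[\kappa^{-1},\kappa]$. The identity $\langle T_bT_b^{-1}\rangle=1$ reads
$$
1=\bar z\tau_b+\frac1N\sum_i\frac{\ell_i\nu_{bi}\tau_b}{1+\ell_i\nu_{bi}\tau_b}.\tag9
$$
Monotonicity gives $\tau_b\le\kappa^2\tau_{b'}$ for all $b,b'$. Since $\ell_k=\gamma_k/(\nu_{b(k)k}\tau_{b(k)})$, we get $\ell_k\le\kappa^6\ell_i$. Thus $\ell_k,\tau_b,e_{bi}\asymp1$ and $\bar z\le C$, which gives the bounds on $T_b$. Also (9) gives $1\le C\bar z+(1-c)n/N$, proving (7).

The matrix $M$ is symmetric with entries in $[0,C/N]$, and $M\mathbf 1=t-\bar z\beta$. So its row sums are at most $1-c$, and $K=K(0)$ has entries in $[0,C/N]$. Under (A), $K_{ij}\ge M_{ij}\ge c/N$. Further,
$$H=D(I-D)-DKD,\qquad H_b\mathbf 1=\bar z\rho_b.$$
Since $\beta_{b(k)k}\ge ct_{b(k)k}\ge c$, we have $\rho_k\asymp1$.

Thus $I-J$ is nonnegative, with row sums $1-\bar z\rho_k$. If $\bar z>0$, then $u=\bar zJ^{-T}\ell\ge0$ solves both equations in (5). If $\bar z=0$, then $I-J$ is a positive stochastic matrix, and $u$ is its suitably normalized stationary vector. In both cases $\sum_ku_k\asymp N$ and
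$$\Delta_iu_i=\bar z\ell_i+\sum_ku_k(D_{b(k)}K_{b(k)}D_{b(k)})_{ki}.$$
Hence $u_i\asymp1$, $\chi\asymp1$ and $\|y_b\|_\infty\le C$.

It follows that each derivative of $t_i(s)$ is $O(1)$, and each derivative of $M(s,s')_{ij}$ is $O(1/N)$. This gives $s_0$ and the upper bounds on $|\mu|$, $|\sigma^2|$ and $\omega_k$. The lower bound on $\omega_k$ follows from $K_{kk}\ge M_{kk}\ge t_k^2/N$. Differentiation gives $\dot t=(I-D-M)y=D(v-y)$. With (5) and the symmetry of $H_b$, this proves (8).

Finally, let $Z_{ij}(s)=N^{-1}R_i(s)^{1/2}T(s)R_j(s)^{1/2}$. The matrix $M(s,s')$ is diagonally similar to the Hermitian matrix with entries $\operatorname{tr}Z_{ij}(s)Z_{ij}(s')^*$. So $\operatorname{tr}M(s,s')^m$ is real. It is a sum of inner products of a tensor product of $Z$'s at $s$ with the same tensor product at $s'$. Its mixed derivative at $0$ is therefore nonnegative. Keeping only $m=1$ in $-\log\det(I-M)=\sum_m\operatorname{tr}M^m/m$ gives
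$$
\sigma^2\ge\sum_{b,i}\|\dot Z_{b,ii}\|_F^2\ge\frac1N\sum_{b,i}\dot t_{bi}^2.
$$
By (8), $\sigma\ge c\bar z$, which settles case (B). Under (A), if cell $b$ has at least $N/\kappa$ users, then $\dot t_{bi}=-(D_bK_bD_bv_b)_i\le-c$ for every user $i$ outside it. Thus (ND) implies $\sigma\ge c$. ∎

*Proof of the Proposition.* Consider the compact convex set of pairs $(\nu,\ell)$ with $\nu_{bi}\in[\kappa^{-1},\kappa]$, $\sum\ell_k=N$ and $0\le\ell_k\le\kappa^6\ell_i$. For each pair, (9) has a unique positive root $\tau_b$. It depends continuously on the pair and satisfies $\tau_b\asymp1$ and $\tau_b\le\kappa^2\tau_{b'}$.

Put $e_{bi}=\ell_i\nu_{bi}\tau_b$ and define $T_b$ by the first formula in (3). Set
$$\nu'_{bi}=\langle\Theta_{bi}T_b\rangle/\langle T_b\rangle,\qquad\ell'_k=\alpha\gamma_k^0/(\nu_{b(k)k}\tau_{b(k)}),$$
where $\alpha\asymp1$ is chosen so that $\sum\ell_k'=N$. This is a continuous self-map of the set, so it has a fixed point by Brouwer's theorem. At that point (9) gives $1=\langle T_bT_b^{-1}\rangle=\langle T_b\rangle/\tau_b$. Hence (3) holds with $\gamma=\alpha\gamma^0$. ∎

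**Lemma 2.** Let $\lambda_k>0$, $\sum\lambda_k=N$ and $z\in\mathbb R$. Write $h_k=h_{b(k)k}$. Suppose that each
$$B_k=zI+\frac1N\sum_{i\ne k}\lambda_ih_{b(k)i}h_{b(k)i}^*$$
is positive definite, and that $\lambda_kh_k^*B_k^{-1}h_k/N=\gamma_k$. Then (1) is feasible exactly when $z>0$. In that case $P^\star=1/z$ and $\lambda^\star=\lambda/z$.

*Proof.* By Cauchy–Schwarz, $\lambda_k|h_k^*w|^2/(N\gamma_k)\le w^*B_kw$, with equality when $w$ is parallel to $B_k^{-1}h_k$. Multiply constraint $k$ by $\lambda_k/N$ and sum. Every feasible precoder then satisfies $1\le z\sum\|w_k\|^2$.

If $z>0$, take $w_k$ parallel to $B_k^{-1}h_k$, with squared norm $\pi_k$. Equality in all constraints is a linear system $Z\pi=\mathbf 1$. The off-diagonal entries of $Z$ are nonpositive, and $\lambda^TZ/N=z\mathbf 1^T$. This strict diagonal dominance implies that $Z^{-1}$ exists and is entrywise nonnegative. Hence $\pi\ge0$ and $z\sum\pi_k=1$.

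Clearly $\lambda/z$ solves (2). If two positive solutions differed, then after possibly exchanging them their largest coordinate ratio would exceed $1$. Equation (2) at that coordinate would give $\gamma_k>\gamma_k$. ∎

## 4. Estimates at deterministic weights

For $|s|\le s_0$ let
$$\psi_{bi}(s)=sy_{bi}-\log\frac{D_{bi}(s)}{D_{bi}},\qquad a_{bi}(s)=e^{\psi_{bi}(s)/2}\sqrt{\ell_i/N}\,h_{bi}.$$
Then $\psi_b(0)=0$, and $\dot\psi_b=v_b$ by (8). The vector $a_{bi}(s)$ has covariance $\Sigma_{bi}(s)/N$, where $\Sigma_{bi}(s)=R_{bi}(s)/D_{bi}(s)$.

Suppressing $b$ and $s$, let $A$ have columns $a_i$, and put
$$
Q=(\bar zI+AA^*)^{-1},\qquad\Pi=A^*QA,\qquad p_i=\Pi_{ii},\qquad d_i=p_i-t_i.
$$
Let $Q^{\mathcal I}$ be the same inverse with the columns in $\mathcal I$ removed. Write $Q^i=Q^{\{i\}}$ and $q_i=a_i^*Q^ia_i$. Then
$$
p_i=\frac{q_i}{1+q_i},\qquad Qa_i=(1-p_i)Q^ia_i,\qquad Q=Q^i-(1-p_i)Q^ia_ia_i^*Q^i.\tag{10}
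$$

Write $h_{bi}=\Theta_{bi}^{1/2}g_{bi}$ with $g_{bi}$ standard complex Gaussian. Let $G$ be the real standard Gaussian vector formed from the real and imaginary parts of the $\sqrt2g_{bi}$. Gradients are taken in $G$. Put $G_r=rG+\sqrt{1-r^2}\,\tilde G$, with $\tilde G$ an independent copy. We use three standard Gaussian facts.

- **Quadratic forms.** If $a\sim\mathcal{CN}(0,\Sigma/N)$ with $\|\Sigma\|\le C$, then $\|a^*Ba-\langle\Sigma B\rangle\|_{L^j}\le C_j\|B\|_F/N$. For Hermitian $B,B'$, the covariance of $a^*Ba$ and $a^*B'a$ is $N^{-2}\operatorname{tr}B\Sigma B'\Sigma$. Stacking vectors gives the same moment bound for bilinear forms.
- **Poincaré inequality** [15]. $\|F-\mathbb EF\|_{L^j}\le C_j\|\,|\nabla F|\,\|_{L^j}$.
- **Covariance identity** [13]. $\operatorname{Cov}(F_1,F_2)=\int_0^1\mathbb E[\nabla F_1(G)\cdot\nabla F_2(G_r)]\,dr$.

**Lemma 3.** For each deterministic $\mathcal I$ with $|\mathcal I|\le N^{1/4}$, the quantity $\|A\|+\|Q^{\mathcal I}\|$ is $O_\prec(1)$, and is at most $C$ on an overwhelming event.

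*Proof.* For a unit vector $w$, the variables $|a_i^*w|^2$ are independent exponentials with means at most $C/N$. A Chernoff bound and a $1/2$-net give $\mathbb P(\|A\|>\alpha)\le e^{-cN\alpha^2}$ for $\alpha\ge C$. This suffices if $\bar z\ge c$.

Otherwise (7) applies. The means are then at least $c/N$, and $n'=n-|\mathcal I|\ge(1+2\delta)N$ for some $\delta\asymp1$. Hence
$$\mathbb P\Big(\sum_{i\notin\mathcal I}|a_i^*w|^2\le4\varepsilon^2\Big)\le\frac{(CN\varepsilon^2)^{n'}}{n'!}\le(C\varepsilon)^{2n'}.$$
Use an $\varepsilon^{1+\delta}$-net of size at most $(3\varepsilon^{-1-\delta})^{2N}$ on the event $\|A\|\le\varepsilon^{-\delta}$. For all $\varepsilon\le c$ this gives
$$\mathbb P(\|Q^{\mathcal I}\|>\varepsilon^{-2})\le(C\varepsilon^\delta)^{2N}+e^{-cN\varepsilon^{-2\delta}}\le\varepsilon^{\delta N}.$$
Both assertions follow. ∎

These moment bounds also justify the Gaussian calculus at $\bar z=0$: add a positive constant to $\bar z$ in the random inverses, and let it tend to zero.

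Since $dQ=-Q(dA\,A^*+A\,dA^*)Q$, there is a random $\Xi\prec1$ such that, simultaneously for all constant matrices $B$ of the appropriate size,
$$
|\nabla\operatorname{tr}BQ|\le\Xi N^{-1/2}\|B\|_F,\qquad|\nabla\operatorname{tr}B\Pi|\le\Xi N^{-1/2}\|B\|_F.\tag{11}
$$

The next lemma is a quantitative form of the deterministic equivalent in [16], valid down to $\bar z=0$.

**Lemma 4.** For deterministic $B$ with $\|B\|\le C$,
$$\langle B(Q-T)\rangle\prec N^{-1},\qquad\mathbb Ed_i\prec N^{-3/2},\qquad d_i\prec N^{-1/2},\qquad\Pi_{ki}\prec N^{-1/2}\quad(k\ne i).$$
With $q_i^\circ=q_i-\langle\Sigma_iQ^i\rangle$, we also have
$$d_i=D_i^2q_i^\circ+O_\prec(N^{-1}).\tag{12}$$

*Proof.* By (11) and the Poincaré inequality, $\langle BQ\rangle$ and $p_i$ differ from their means by $O_\prec(N^{-1})$ and $O_\prec(N^{-1/2})$ respectively. Complex Gaussian integration by parts therefore gives
$$
\mathbb E\,a_i^*BQa_i=\mathbb E[(1-p_i)\langle BQ\Sigma_i\rangle]=(1-\mathbb Ep_i)\,\mathbb E\langle BQ\Sigma_i\rangle+O_\prec(N^{-3/2}).
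$$
Put $m_i=1+\mathbb E\langle\Sigma_iQ\rangle$. Taking $B=I$ gives $1-\mathbb Ep_i=1/m_i+O_\prec(N^{-3/2})$.

Let $\tilde T(m)=(\bar zI+N^{-1}\sum_i\Sigma_i/m_i)^{-1}$. Its norm is $O_\prec(1)$ by (7). Summing the displayed identity over $i$ and using $Q(\bar zI+AA^*)=I$, we obtain
$$\langle B\rangle=\langle B\,\mathbb EQ\,\tilde T(m)^{-1}\rangle+O_\prec(N^{-3/2}).$$
Replacing $B$ by $\tilde T(m)B$ gives $\langle B(\mathbb EQ-\tilde T(m))\rangle\prec N^{-3/2}$.

Set $f_i(m)=\langle\Sigma_i\tilde T(m)\rangle$. We have shown that $\varepsilon_N:=\max_i|m_i-1-f_i(m)|\prec N^{-3/2}$. The vector $\bar m_i=1/D_i$ satisfies $\bar m=\mathbf 1+f(\bar m)$ and $\tilde T(\bar m)=T$.

The map $f$ is increasing, and $f(\alpha m)\le\alpha f(m)$ for $\alpha\ge1$. If $\alpha=\max_im_i/\bar m_i\ge1$, then at a maximizing index
$$\alpha\bar m_i\le1+\alpha(\bar m_i-1)+\varepsilon_N.$$
So $\alpha\le1+\varepsilon_N$. Exchanging the two vectors gives $\max_i\bar m_i/m_i\le(1-\varepsilon_N)^{-1}$. This proves the first three estimates.

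The fourth follows from $\Pi_{ki}=(1-p_i)a_k^*Q^ia_i$. Finally, $q_i^\circ\prec N^{-1/2}$ and $\langle\Sigma_iQ^i\rangle=t_i/D_i+O_\prec(N^{-1})$. Expanding $q_i/(1+q_i)$ gives (12). ∎

In the next lemma and in Lemma 8, unprimed quantities are evaluated at $(s,G)$ and primed ones at $(s',G_r)$, with $r\in[0,1]$.

**Lemma 5.** For deterministic $B$ with $\|B\|\le C$,
$$
\langle R_iQBQ'\rangle=\sum_j\big[(I-r^2M(s,s'))^{-1}\big]_{ij}\langle R_jTBT'\rangle+O_\prec(N^{-1/2}).\tag{13}
$$

*Proof.* Call the left side $X_i$. Since $Q-T=T(N^{-1}\sum_jR_j-AA^*)Q$,
$$
X_i=\langle R_iTBQ'\rangle+\frac1N\sum_j\big(\langle R_jQBQ'R_iT\rangle-a_j^*QBQ'R_iTa_j\big).
$$
By (10), the last quadratic form equals
$$
(1-p_j)\Big[a_j^*Q^jBQ'^jR_iTa_j-(1-p_j')(a_j^*Q^jBQ'^ja_j')(a_j'^*Q'^jR_iTa_j)\Big].
$$
The pair $(a_j,a_j')$ is independent of $(Q^j,Q'^j)$, and $\mathbb Ea_ja_j'^*=re^{(\psi_j+\psi_j')/2}\ell_j\Theta_j/N$. Replace each form by its conditional mean, restore column $j$ in the traces, and use Lemma 4. Up to $O_\prec(N^{-1/2})$, the result is
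$$\langle R_jQBQ'R_iT\rangle-r^2X_j\langle R_iTR_j'T'\rangle.$$
Hence $X_i=\langle R_iTBT'\rangle+r^2(M(s,s')X)_i+O_\prec(N^{-1/2})$. By Lemma 1, $(I-r^2M(s,s'))^{-1}$ is bounded on $\ell^\infty$. ∎

Take $r=1$, $s=s'$ and $b=b(k)$. The choice $B=R_k$, together with (12), gives
$$
\tfrac1N\langle(\Sigma_kQ)^2\rangle=D_k^{-4}V_k(s)+O_\prec(N^{-3/2}),\qquad\mathbb Ed_k(s)^2=V_k(s)+O_\prec(N^{-3/2}).\tag{14}
$$
The choice $B=I$ at $s=0$, together with (10), gives
$$
\hat\rho_k:=a_k^*Q^2a_k=\rho_k+O_\prec(N^{-1/2}).\tag{15}
$$

The following lemma allows us to differentiate such estimates.

**Lemma 6.** Let $f$ be a smooth random function on $[-s_0,s_0]$, and let $a\ge0$ be fixed. Suppose that $f(s)\prec N^{-a}$, and that $f^{(j)}(s)\prec N^2$ for each fixed $j$. Then $\dot f\prec N^{-a}$.

*Proof.* Apply Taylor's formula at $0,h,\dots,jh$ and solve for the linear coefficient. This gives
$$
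|\dot f|\le C_jh^{-1}\sum_{i=0}^j|f(ih)|+C_jh^{j-1}\int_0^{jh}|f^{(j+1)}(s)|\,ds.
$$
Take $h=N^{-\epsilon}$ and $j>(a+2)/\epsilon$, with $\epsilon>0$ arbitrary. ∎

The derivative hypothesis holds in every application below. Indeed, each fixed derivative of $A$, $Q$ and $T$ has operator norm $O_\prec(1)$, and each fixed derivative of $M$ and $(I-r^2M)^{-1}$ is bounded on $\ell^\infty$. In particular, $\dot d_{bi}\prec N^{-1/2}$.

Our first approximation to $x_i$ will be
$$
\xi_i:=-\frac{d_{b(i)i}(0)}{\Delta_i}=-\frac{q^\circ_{b(i)i}(0)}{\gamma_i}+O_\prec(N^{-1}).\tag{16}
$$

**Lemma 7.** For bounded deterministic $c_i$,
$$
\sum_ic_i\xi_i\prec1,\qquad\sum_ic_i(\xi_i^2-\omega_i)\prec N^{-1/2},\tag{17}
$$
$$
\sum_{b,i}\dot d_{bi}\xi_i=-\sum_i\frac{\dot V_i}{2\Delta_i}+O_\prec(N^{-1/2}).\tag{18}
$$
Moreover, $U_{bk}(s)=\sum_{i\ne k}|\Pi_b(s)_{ki}|^2\xi_i$ satisfies
$$
U_{bk}(s)\prec N^{-1},\qquad\dot U_{bk}\prec N^{-1}.\tag{19}
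$$

*Proof.* The first estimate follows from (11), the Poincaré inequality and Lemma 4.

Consider $\sum_ic_id_{bi}(s)d_{b'i}(s')$. By the product rule, its gradient is a sum of two gradients of the form (11), with diagonal $B$ and $\|B\|_F\prec1$. So the sum is within $O_\prec(N^{-1/2})$ of its mean. For $b\ne b'$, independence and Lemma 4 make the mean $O_\prec(N^{-2})$. For users of the same station, with $s=s'$, we use (14). This proves the second part of (17), and also
$$
\sum_{i:b(i)\ne b}d_{bi}(s)\xi_i\prec N^{-1/2},\qquad\sum_{i:b(i)=b}\frac{d_{bi}(s)^2-V_i(s)}{2\Delta_i}\prec N^{-1/2}.
$$
Differentiating these two estimates by Lemma 6 proves (18).

The gradient of $U_{bk}$ is
$$\sum_{i\ne k}|\Pi_{ki}|^2\nabla\xi_i+2\operatorname{Re}\sum_{i\ne k}\xi_i\overline{\Pi_{ki}}\,\nabla\Pi_{ki}.$$
Both coefficient vectors have Euclidean norm $O_\prec(N^{-1/2})$. So (11) and the Poincaré inequality give $U_{bk}-\mathbb EU_{bk}\prec N^{-1}$.

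For the mean, (10) and (16) give
$$
|\Pi_{ki}|^2\xi_i=-\gamma_i^{-1}D_{bi}(s)^2\,|a_{bk}^*Q_b^ia_{bi}|^2\,q^\circ_{b(i)i}(0)+O_\prec(N^{-2}).
$$
Integrate over the channels of user $i$. If $b\ne b(i)$, the leading term has mean zero. If $b=b(i)$, its mean is a covariance of two quadratic forms whose matrices have norm $O_\prec(1)$, one of them of rank one. This covariance is $O_\prec(N^{-2})$. Thus $\mathbb EU_{bk}\prec N^{-1}$. Lemma 6 completes the proof of (19). ∎

**Lemma 8.** The variable $Y=\sum_ku_k\big(p_{b(k)k}(0)-\mathbb Ep_{b(k)k}(0)\big)$ has the properties listed in part 2 of the Theorem.

*Proof.* The bound $Y\prec1$ follows from (11). Put $\Psi_b(s)=\log\det(\bar zI+A_b(s)A_b(s)^*)$. Since $\dot\psi_b=v_b$, we have $Y=\sum_b(\dot\Psi_b-\mathbb E\dot\Psi_b)$.

Fix a station. Direct differentiation, followed by (10) and (13), gives
$$
\begin{aligned}
\nabla\Psi(s)(G)\cdot\nabla\Psi(s')(G_r)
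&=\frac2N\operatorname{Re}\sum_ie^{(\psi_i+\psi_i')/2}\ell_i\,a_i^*Q\Theta_iQ'a_i'\\
&=\frac{2r}N\operatorname{Re}\sum_i\langle R_iQR_i'Q'\rangle+O_\prec(N^{-1/2})\\
&=2r\operatorname{tr}\big[(I-r^2M(s,s'))^{-1}M(s,s')\big]+O_\prec(N^{-1/2}).
\end{aligned}
$$
The integral of the main term over $r\in[0,1]$ is $-\log\det(I-M(s,s'))$. Apply Lemma 6 in $s$ and then in $s'$. Different stations use disjoint coordinates of $G$, so summing over them gives
$$W:=\int_0^1\nabla Y(G)\cdot\nabla Y(G_r)\,dr=\sigma^2+O_\prec(N^{-1/2}).$$
The covariance identity gives $\mathbb E[Yf(Y)]=\mathbb E[f'(Y)W]$. In particular, $\mathbb EY^2=\mathbb EW$.

Stein's lemma (see [13]) bounds the Kolmogorov distance from a variable $X$ to $\mathcal N(0,1)$ by $\sup_{|f'|\le2}|\mathbb Ef'(X)-\mathbb EXf(X)|$. For $X=Y/\sigma$ this is at most $2\mathbb E|W-\sigma^2|/\sigma^2$. ∎

## 5. Proof of the Theorem

From now on, quantities without an argument are evaluated at $s=0$. Define
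$$
p_{bi}(x,\zeta)=e^{x_i}a_{bi}^*\Big((\bar z+\zeta)I+\sum_je^{x_j}a_{bj}a_{bj}^*\Big)^{-1}a_{bi}.
$$
We solve the $n+1$ equations $F(x,\zeta)=0$, where
$$
F_k=p_{b(k)k}(x,\zeta)-\frac{\gamma_ke^{\theta/N}}{1+\gamma_ke^{\theta/N}},\qquad F_0=\frac1N\sum_i\ell_ie^{x_i}-1.
$$
We use the maximum norm on $\mathbb R^{n+1}$.

Work on the overwhelming event where all $\|A_b\|,\|Q_b\|,\|Q_b^k\|\le C$ and all $\hat\rho_k\asymp1$. On a ball of radius $c$ about $0$, the matrices being inverted are then uniformly positive definite. The product rule shows that the first three derivatives of each $p_{bi}$, as multilinear forms in the maximum norm, are bounded by $C$ on that ball.

### Step 1. Stability

The derivative of $F$ at $0$ is
$$
\mathcal L(x,\zeta)=\big(\hat Jx-\hat\rho\zeta,\ \ell^Tx/N\big),\qquad\hat J_{ki}=p_{b(k)k}\mathbf 1_{i=k}-|(\Pi_{b(k)})_{ki}|^2.
$$
The matrix $I-\hat J$ is nonnegative. Also $\hat J\mathbf 1=\bar z\hat\rho$, because $\Pi-\Pi^2=\bar zA^*Q^2A$. We claim that on an overwhelming event
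$$\|\mathcal L^{-1}\|\le C.\tag{20}$$
Suppose $\mathcal L(x,\zeta)=(f,g)$. Let $c_0$ be a small constant, to be fixed below.

*Case $\bar z\ge c_0$.* The Neumann series gives $\|\hat J^{-1}\|\le C/c_0$. We have $x=\hat J^{-1}f+(\zeta/\bar z)\mathbf 1$. The equation $\ell^Tx/N=g$ then bounds $\zeta/\bar z$, and (20) follows.

*Case $\bar z<c_0$.* For small $c_0$, (A) holds by (7). Fix $k$, work at station $b(k)$, and condition on all columns other than $a_k$. On an overwhelming event, these columns have norms at least $c$ and satisfy the bounds of Lemma 3.

The variables $Z_i=\sqrt N\,a_i^*Q^ka_k$, $i\ne k$, are then centered complex Gaussians with variances at least $c$. Their covariance matrix has norm at most $C$. Let $\varphi(w)=\min\{1,(2-|w|/\delta)_+\}$. For a small constant $\delta$, each $\varphi(Z_i)$ has conditional mean at most $1/8$. Their sum is $C\sqrt n/\delta$-Lipschitz in $g_k$. By Gaussian concentration, it is at most $n/4$ except with probability $e^{-cN}$.

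Since $1-p_k\ge c$, it follows from (10) that, on an overwhelming event, every row of the stochastic matrix
$$\mathcal P=I-\hat J+\bar z\operatorname{diag}\hat\rho$$
has at least $3n/4-1$ entries of size at least $c/N$. Any two rows share at least $n/3$ such positions. Writing $\operatorname{osc}x=\max x_i-\min x_i$, we obtain
$$\operatorname{osc}(\mathcal Px)\le(1-c)\operatorname{osc}x.$$
The constants here do not depend on $c_0$.

Now $(I-\mathcal P)x-\hat\rho\zeta=\tilde f$, where $\tilde f=f-\bar z\operatorname{diag}(\hat\rho)x$. Averaging against a stationary distribution of $\mathcal P$ gives $|\zeta|\le C\|\tilde f\|_\infty$. The oscillation bound then gives $\operatorname{osc}x\le C\|\tilde f\|_\infty$. Since $\|x\|_\infty\le|g|+\operatorname{osc}x$,
$$\|x\|_\infty+|\zeta|\le C(\|f\|_\infty+|g|)+Cc_0\|x\|_\infty.$$
Choose $c_0$ so that $Cc_0\le1/2$. This proves (20).

### Step 2. The solution and its first-order expansion

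By Lemma 4, $\|F(0)\|\prec N^{-1/2}$. Let $\Omega$ be the overwhelming event on which the preceding bounds hold and $\|F(0)\|\le N^{-1/4}$. On $\Omega$, the map $w\mapsto w-\mathcal L^{-1}F(w)$ is a contraction of the ball of radius $2\|\mathcal L^{-1}\|\|F(0)\|$. Call its fixed point $(x,\zeta)$. Off $\Omega$, set $(x,\zeta)=0$. Then $\|(x,\zeta)\|\prec N^{-1/2}$. The complement of $\Omega$ is negligible in all moment estimates below.

Put $z=\bar z+\zeta$ and $\lambda_k=\ell_ke^{x_k}$. On $\Omega$, removing user $k$'s rank-one term at station $b(k)$ preserves positive definiteness, because $p_{b(k)k}(x,\zeta)<1$. Lemma 2, with targets $\gamma_ke^{\theta/N}$, proves part 1.

Taylor's formula gives $\mathcal L(x,\zeta)=-F(0)+O_\prec(N^{-1})$. On the other hand, with $b=b(k)$, (19) gives
$$(\hat J\xi)_k=p_{bk}(1-p_{bk})\xi_k-U_{bk}(0)=-d_{bk}+O_\prec(N^{-1}),$$
and (17) gives $\ell^T\xi/N\prec N^{-1}$. Thus $\mathcal L(\xi,0)=-F(0)+O_\prec(N^{-1})$ as well. By (20),
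$$
\|x-\xi\|_\infty+|\zeta|\prec N^{-1}.\tag{21}
$$

### Step 3. The second-order expansion

In this step, $\simeq$ denotes equality up to $O_\prec(N^{-1/2})$. Let $S(x,\zeta)=\sum_ku_kp_{b(k)k}(x,\zeta)$. Its first three derivatives are bounded by $CN$. The equation $F=0$ and Lemma 4 give
$$S(x,\zeta)-S(0,0)\simeq\chi\theta-Y.$$
By (15) and (5), $\partial_\zeta S(0,0)=-u^T\hat\rho=-N+O_\prec(N^{1/2})$. Taylor's formula and (21) therefore yield
$$
\chi\theta-Y\simeq-N\zeta+\sum_ix_i\,\partial_iS+\frac12\sum_{i,k}\xi_i\xi_k\,\partial_i\partial_kS,\tag{22}
$$
with derivatives taken at $0$.

The functions $p_{bi}(x,0)$ are the partial derivatives of a log-determinant, so $\partial_ip_{bk}=\partial_kp_{bi}$. Since $\dot\psi_b=v_b$, this gives
$$
\partial_iS=\sum_b\dot p_{bi},\qquad\partial_i\partial_kS=\sum_b\frac d{ds}\Big(p_{bi}(s)\mathbf 1_{i=k}-|\Pi_b(s)_{ki}|^2\Big)\Big|_{s=0}.
$$

*The linear term.* Expanding $\sum\ell_ie^{x_i}=N$ and using (21) and (17) gives $\sum\ell_ix_i\simeq-\frac12\sum\ell_i\omega_i$. Write $\dot p=\dot t+\dot d$. Then (8), (21) and (18) give
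$$
\sum_ix_i\,\partial_iS\simeq\bar z\sum_i\ell_ix_i+\sum_{b,i}\dot d_{bi}\xi_i\simeq-\frac12\sum_{b,i}\dot t_{bi}\omega_i-\sum_i\frac{\dot V_i}{2\Delta_i}.\tag{23}
$$

*The quadratic term.* Its off-diagonal part is $-\frac12\sum_{b,k}\xi_k\dot U_{bk}\simeq0$, by (19). By (17), its diagonal part is
$$
\frac12\sum_{b,i}(1-2p_{bi})\dot p_{bi}\xi_i^2\simeq\frac12\sum_{b,i}(1-2t_{bi})\dot t_{bi}\omega_i.\tag{24}
$$

The right sides of (23) and (24) add up to $\mu$. So (22) becomes $N\zeta\simeq\mu-\chi\theta+Y$. Together with Lemma 8, this proves part 2.

### Step 4. Individual multipliers

For each user $k$, evaluate all quantities at station $b(k)$. By (16) and (21),
$$x_k=-q_k^\circ/\gamma_k+O_\prec(N^{-1}).$$
Condition on the other columns, with $\|Q^k\|\le C$. Then $q_k^\circ$ is a weighted sum of $N$ independent centered exponentials, with weights at most $C/N$. Bernstein's inequality gives $|q_k^\circ|\le C\sqrt{(\log N)/N}$ except with probability $N^{-4}$. A union bound proves the upper bound in part 3.

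Now fix a set $\mathcal I$ of at most $N^{1/4}$ users. For $k\in\mathcal I$ put $\tilde q_k=a_k^*Q^{\mathcal I}a_k$. The Woodbury identity gives
$$0\le\tilde q_k-q_k\le\sum_{i\in\mathcal I\setminus\{k\}}|a_i^*Q^{\mathcal I}a_k|^2\prec N^{-3/4}.$$
The matrices $Q^{\mathcal I}-Q$ and $Q^{\mathcal I}-Q^k$ have rank at most $|\mathcal I|$ and norm $O_\prec(1)$. Hence
$$
x_k=-\gamma_k^{-1}\big(\tilde q_k-\langle\Sigma_kQ^{\mathcal I}\rangle\big)+O_\prec(N^{-3/4}).\tag{25}
$$

Condition on the channels of all users outside $\mathcal I$. The leading terms in (25) are then independent and centered. By (14), their conditional variances are $\omega_k+O_\prec(N^{-3/2})$. On an overwhelming event, each is again a sum of exponentials with weights $O(1/N)$. By the Berry–Esseen theorem, its standardized conditional law is within $CN^{-1/2}$ of $\mathcal N(0,1)$. Taking $|\mathcal I|$ fixed proves the joint limit law.

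Finally take $|\mathcal I|=\lfloor N^{1/4}\rfloor$. Each standardized variable exceeds $\frac12\sqrt{\log N}$ with conditional probability at least $N^{-1/7}$. The conditional probability that none does is at most $\exp(-cN^{3/28})$. With (25), this proves the lower bound in part 3. ∎

## 6. Proof of the Corollary

On $\Omega$, the event $\{P^\star\le p\}$ is $\{z\ge1/p\}$, and feasibility is $\{z>0\}$. Part (a) follows from part 2 of the Theorem and $\sigma\ge c$.

Let $\theta=0$ and $\bar z>0$. On $\Omega\cap\{z>0\}$,
$$
\log\frac{\lambda_k^\star}{\bar\lambda_k}=x_k-\log\frac z{\bar z},\qquad\frac z{\bar z}=1+\frac{\bar P}N\big(\mu+Y+O_\prec(N^{-1/2})\big).\tag{26}
$$
The normalization of $x$ implies $\min x_k\le0\le\max x_k$. Therefore
$$
\max_k\Big|\log\frac{\lambda_k^\star}{\bar\lambda_k}\Big|\asymp\|x\|_\infty+\Big|\log\frac z{\bar z}\Big|.\tag{27}
$$

Suppose $\bar P=o(N)$. Then $z/\bar z\to1$ in probability. Both $|\mu+Y|$ and its reciprocal are tight, by the normal approximation. So (26), (27) and part 3 give the order asserted in (b).

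Suppose instead that $\bar P/N$ is bounded below along a subsequence. Along it, the events $\{z<0\}$ and $\{z>2\bar z\}$ both have probability bounded below. On $\Omega$, the first means infeasibility and the second forces $\mathcal E\ge1/2$. This completes (b).

For (c), note that $\bar\lambda_k\asymp\bar P$, so the absolute error is comparable to $\bar P\mathcal E$. Sufficiency follows from (b). Necessity follows from (27) and part 3, which give $\mathcal E\ge c\sqrt{(\log N)/N}$ with probability tending to one. If $\bar P\le N^{1/2-\epsilon}$, the last term in (27) is at most $N^{-1/2}$ on an overwhelming event. Part 3 and the Borel–Cantelli lemma then give the almost sure statement.

For (d), use
$$\frac{N(P^\star-\bar P)}{\bar P^2}=-\frac{\bar z}{z}\,N(z-\bar z),$$
together with (26) and parts 2 and 3 of the Theorem. ∎

## References

1. L. Sanguinetti, R. Couillet, M. Debbah, *Large system analysis of base station cooperation for power minimization*, arXiv:1509.00731.
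2. H. Asgharimoghaddam, A. Tölli, L. Sanguinetti, M. Debbah, *Decentralizing multicell beamforming via deterministic equivalents*, arXiv:1811.10371.
3. R. Zakhour, S. Hanly, *Base station cooperation on the downlink: large system analysis*, IEEE Trans. Inf. Theory 58 (2012).
4. S. Lakshminarayana, M. Assaad, M. Debbah, *Coordinated multi-cell beamforming for massive MIMO: a random matrix approach*, IEEE Trans. Inf. Theory 61 (2015).
5. H. Sifaou, A. Kammoun, L. Sanguinetti, M. Debbah, M.-S. Alouini, *Max-min SINR in large-scale single-cell MU-MIMO: asymptotic analysis and low complexity transceivers*, arXiv:1605.07480.
6. A. Kammoun, M. Kharouf, W. Hachem, J. Najim, *A central limit theorem for the SINR at the LMMSE estimator output for large dimensional signals*, arXiv:0810.1808.
7. W. Hachem, P. Loubaton, J. Najim, *A CLT for information-theoretic statistics of Gram random matrices with a given variance profile*, arXiv:0706.0166.
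8. T. Zhang, X. Cheng, A. Singer, *Marchenko–Pastur law for Tyler's M-estimator*, arXiv:1401.3424.
9. E. Romanov, G. Kur, B. Nadler, *Tyler's and Maronna's M-estimators: non-asymptotic concentration results*, arXiv:2206.10167.
10. H. Dahrouj, W. Yu, *Coordinated beamforming for the multicell multi-antenna wireless system*, IEEE Trans. Wireless Commun. 9 (2010).
11. R. Yates, *A framework for uplink power control in cellular radio systems*, IEEE J. Sel. Areas Commun. 13 (1995).
12. L. Pastur, M. Shcherbina, *Eigenvalue Distribution of Large Random Matrices*, AMS, 2011.
13. S. Chatterjee, *Fluctuations of eigenvalues and second order Poincaré inequalities*, Probab. Theory Related Fields 143 (2009).
14. L. Erdős, A. Knowles, H.-T. Yau, *Averaging fluctuations in resolvents of random band matrices*, Ann. Henri Poincaré 14 (2013).
15. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206, Springer, 1986.
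16. S. Wagner, R. Couillet, M. Debbah, D. Slock, *Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback*, IEEE Trans. Inf. Theory 58 (2012).
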